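\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sgn}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Spherical summation of vector-valued Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq2$ and $p\in(1,\infty)$. We show that the Bochner--Riesz means at the critical index $(d-1)/2$ converge almost everywhere for every $f\in L^p(\T^d;X)$ if and only if the Banach space $X$ is superreflexive. They converge in norm if and only if $X$ has non-trivial type. Thus, unlike on the circle, pointwise and norm convergence hold in different classes of spaces. We also find the best order of summation that Fourier type and martingale cotype can guarantee. Finally, the spherical partial sums of all continuous functions converge in measure only if $X$ is isomorphic to a Hilbert space.
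\end{abstract}

\section{Introduction}

This paper is about the convergence of Fourier series in several variables for functions with values in a complex Banach space $X$. In one variable the picture is now complete. Carleson's theorem was extended to UMD lattices by Rubio de Francia \cite{RdF}. Hyt\"onen and Lacey \cite{HL} extended it to the \emph{intermediate UMD spaces}, the complex interpolation spaces $[Y,H]_\theta$ with $Y$ UMD and $H$ Hilbert, and Di Plinio \cite{DP} recently reached all UMD spaces. The UMD property is also necessary \cite{HL,SS}. So on the circle one class of spaces governs both pointwise and norm convergence. We show that in higher dimensions three classes take its place, and that none of them is UMD.

Write $e(t):=e^{2\pi it}$, and let $|\cdot|$ denote the norm of $X$ as well as Euclidean length and Lebesgue measure. The Bochner--Riesz means of order $\delta\geq0$ of $f\in L^1(\T^d;X)$ and their maximal operator are
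\begin{equation*}
  B_R^\delta f(x):=\sum_{|n|<R}\Big(1-\frac{|n|^2}{R^2}\Big)^{\delta}\hat f(n)e(n\cdot x),\qquad
  B_*^\delta f(x):=\sup_{R>0}|B_R^\delta f(x)|.
\end{equation*}
Above the critical index $\delta_d:=(d-1)/2$, these means are convolutions with an approximate identity and converge in every Banach space. At the critical index the Lebesgue constants are unbounded, and for $d=1$ we recover the ordinary partial sums. For scalar functions and $d\geq2$, almost everywhere convergence at this index is a theorem of Stein \cite{Stein58}.

Recall that $X$ is \emph{superreflexive} if it has an equivalent uniformly convex norm. We assume $d\geq2$ throughout. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. The following are equivalent:
\begin{enumerate}
\item $X$ is superreflexive.
\item $B_R^{\delta_d}f(x)\to f(x)$ for a.e.\ $x$, for every $f\in L^p(\T^d;X)$.
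\item $B_R^{\delta_d}f(x)\to f(x)$ for a.e.\ $x$, for every $f\in C(\T^d;X)$.
\end{enumerate}
If these hold, there is an $\eps>0$ such that $B^\delta_*$ is bounded from $L^p(\T^d;X)$ to $L^p(\T^d)$ for all $\delta>\delta_d-\eps$. If they fail, then for any $\delta\in[0,\delta_d]$ and any $R_j\to\infty$, some continuous $f$ has $\sup_j|B_{R_j}^\delta f(x)|=\infty$ almost everywhere.
\end{theorem}

Norm convergence requires less.

\begin{theorem}\label{thm:norm}
Let $p\in(1,\infty)$. The following are equivalent:
\begin{enumerate}
\item $X$ has non-trivial type.
\item $B_R^{\delta_d}f\to f$ in $L^p(\T^d;X)$ for every $f\in L^p(\T^d;X)$.
\item $B_R^{\delta_d}f\to f$ in measure for every $f\in C(\T^d;X)$.
\end{enumerate}
If these hold, then \textup{(2)} also holds for some order below $\delta_d$.
\end{theorem}

There are superreflexive spaces without the UMD property \cite{Bourgain83}, and James \cite{James78} constructed a non-reflexive space of type $2$. In James's space, the critical means of every $L^p$ function converge in norm, while those of some continuous function diverge almost everywhere. By Di Plinio's theorem, nothing of this kind happens for the partial sums on the circle.

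The gain below the critical index is controlled by two geometric exponents, whose definitions are recalled in Section~\ref{sec:basic}.

\begin{theorem}\label{thm:order}
Let $q\in[2,\infty)$ and $\delta(q):=(d-1)(\frac12-\frac1q)$. If $X$ has Fourier type $q'$ and martingale cotype $q$, then $B_*^\delta$ is bounded from $L^q(\T^d;X)$ to $L^q(\T^d)$ for every $\delta>\delta(q)$.

If $0\leq\delta<\delta(q)$, there is an intermediate UMD space with both properties, and a continuous function $f$ with values in it, such that $|B^\delta_{R_j}f(x)|\to\infty$ almost everywhere along some sequence $R_j\to\infty$.
\end{theorem}

For scalar $L^q$ functions, $\delta(q)$ is the order that Stein obtained by interpolation, and restriction theory improves it. Theorem~\ref{thm:order} shows that no such improvement holds for general Banach spaces with these exponents, not even within the class of \cite{HL}. At the other end of the scale, only Hilbert spaces survive.

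\begin{theorem}\label{thm:zero}
The following are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to a Hilbert space.
\item $B_R^0f\to f$ in $L^2(\T^d;X)$ for every $f\in L^2(\T^d;X)$.
\item $B_{2^j}^0f(x)\to f(x)$ for a.e.\ $x$, for every $f\in L^2(\T^d;X)$.
\item There are $R_j\to\infty$ such that $B_{R_j}^0f\to f$ in measure for every $f\in C(\T^d;X)$.
\end{enumerate}
\end{theorem}

Two questions are not settled here. We do not determine the best order of summation for each individual space. Nor do we decide whether $B_R^0f\to f$ almost everywhere along \emph{all} radii for $f\in L^2$. This is a well-known open problem for scalar functions, and Theorem~\ref{thm:zero} only shows that it has no extension beyond Hilbert spaces.

Vector-valued Bochner--Riesz means have been studied mainly in noncommutative $L^p$ spaces \cite{CXY,Lai}, where interpolation with $L^2$ is available. A general superreflexive space comes with no such Hilbertian endpoint. For spaces that contain the $\ell^r_n$ uniformly for some $r\neq2$, the failure of (4) in Theorem~\ref{thm:zero} already follows from Fefferman's theorem on the ball multiplier \cite{Fef71}. That theorem says nothing about spaces closer to Hilbert space, such as the $2$-convexified Tsirelson space. Superreflexivity also appears in the recent work \cite{SS}, where it characterizes a packing estimate for tiles on the line.

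The positive results come from one estimate for multipliers on thin annuli. We cut the annuli into caps, as in \cite{Fef73}, and replace orthogonality by the Hausdorff--Young inequality for the short-time Fourier transform. This handles all radii in a dyadic block at once, and martingale cotype is needed only to sum over the blocks. For the converse in Theorem~\ref{thm:main}, we write a bounded tree as a function of widely separated frequencies, in the manner of Bourgain \cite{Bourgain83}. Each level of the tree gives an independent chance of meeting a large Lebesgue constant. For Theorem~\ref{thm:zero} we nest two Besicovitch sets, so that the same tubes pile up at both of their ends, and apply Kwapie\'n's theorem.

\medskip

Section~\ref{sec:around} contains the necessity parts of Theorems~\ref{thm:main} and \ref{thm:norm}, and the passage from $\R^d$ to $\T^d$. After recalling some Banach space geometry, we prove the estimate for thin annuli in Section~\ref{sec:annuli}. The next two sections deduce convergence, first for a large $p$ and then for every $p>1$. Section~\ref{sec:interp} gives the example in Theorem~\ref{thm:order}. The last two sections prove Theorem~\ref{thm:zero}.

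\section{Around the main theorem}\label{sec:around}

Let $m^\delta(\xi):=(1-|\xi|^2)^\delta$ for $|\xi|<1$ and $m^\delta(\xi):=0$ otherwise. On $\R^d$ we write $B^\delta:=m^\delta(D)$. By the asymptotics of Bessel functions \cite{SW}, its kernel satisfies
\begin{equation}\label{eq:kernel}
  K^\delta(y)=c_{d,\delta}|y|^{-\frac{d+1}{2}-\delta}\big(\cos(2\pi|y|-\omega_{d,\delta})+O(|y|^{-1})\big),\qquad |y|\to\infty,
\end{equation}
with $c_{d,\delta}\neq0$. Let $K_R^\delta$ be the kernel of $B_R^\delta$ on $\T^d$. It is real and even, with integral one. Since $R^{-d}K_R^\delta(y/R)$ is a Riemann sum for $K^\delta(y)$, Fatou's lemma and \eqref{eq:kernel} give
\begin{equation}\label{eq:Leb}
  \|K_R^\delta\|_{L^1(\T^d)}\to\infty\quad\text{as }R\to\infty,\qquad 0\leq\delta\leq\delta_d.
\end{equation}
If $g$ is bounded and compactly supported on $\R^d$ and $R$ is large, we define $g_R$ on $\T^d$ by $g_R(x):=g(Rx)$ for $x\in[-\frac12,\frac12)^d$. Riemann sums also show that
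\begin{equation}\label{eq:Riemann}
  B_R^\delta g_R(y/R)\to B^\delta g(y)\quad\text{locally uniformly in }y.
\end{equation}

All our divergence results pass through the following category argument. Compare \cite{SS} for the circle.

\begin{lemma}\label{lem:Baire}
Let $\mathscr R$ be a sequence of radii tending to infinity. Suppose that for every $\eps>0$ there are a finite set $\mathscr S\subset\mathscr R$ and a $g\in L^\infty(\T^d;X)$ with
\begin{equation*}
  \|g\|_\infty\leq\eps,\qquad \Big|\Big\{x:\max_{R\in\mathscr S}|B_R^\delta g(x)|\leq1/\eps\Big\}\Big|<\eps.
\end{equation*}
Then some $f\in C(\T^d;X)$ has $\sup_{R\in\mathscr R}|B_R^\delta f|=\infty$ almost everywhere. If $\mathscr S$ can always be a single point, then $f$ can be chosen so that $|B_R^\delta f|\to\infty$ almost everywhere along a subsequence of $\mathscr R$.
\end{lemma}

\begin{proof}
Let $U_k$ be the set of $f\in C(\T^d;X)$ such that $|\{\max_{R\in\mathscr S}|B_R^\delta f|\leq k\}|<2^{-k}$ for some finite, respectively one-point, set $\mathscr S\subset\mathscr R$. Each $B_R^\delta$ is bounded on $C(\T^d;X)$, so $U_k$ is open.

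If $P$ is a trigonometric polynomial, then $|B_R^\delta P|\leq\sum|\hat P(n)|$ for all $R$. Take $g$ from the hypothesis with $\eps$ small, and let $\tilde g$ be a Fej\'er mean of $g$ of high order. Then $\|\tilde g\|_\infty\leq\eps$ and $P+\tilde g\in U_k$. Hence $U_k$ is dense. By Baire's theorem there is an $f\in\bigcap_kU_k$, and the Borel--Cantelli lemma shows that it has the required property.
\end{proof}

\begin{proposition}\label{prop:type}
Suppose that $X$ has no non-trivial type, and let $\delta\in[0,\delta_d]$. Then some $f\in C(\T^d;X)$ has $|B_{R_j}^\delta f|\to\infty$ almost everywhere along some $R_j\to\infty$.
\end{proposition}

\begin{proof}
By the Maurey--Pisier theorem \cite[Chapter 7]{HNVW}, $X$ contains the spaces $\ell^1_n$ uniformly. Hence every finite-dimensional subspace of $L^1(\T^d)$ embeds in $X$ with distortion at most an absolute constant.

Given $R$, choose a Fej\'er kernel $u$ with $\|B_R^\delta u\|_1\geq\frac12\|K_R^\delta\|_1$. The function $g(x):=u(x+\cdot)$ takes its values in the unit sphere of a finite-dimensional subspace of $L^1(\T^d)$, and $|B_R^\delta g(x)|=\|B_R^\delta u\|_1$ for every $x$. By \eqref{eq:Leb}, Lemma~\ref{lem:Baire} applies to small multiples of these functions.
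\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $X$ is not superreflexive. Let $\delta\in[0,\delta_d]$, and let $\mathscr R$ be a sequence of radii tending to infinity. Then some $f\in C(\T^d;X)$ has $\sup_{R\in\mathscr R}|B_R^\delta f|=\infty$ almost everywhere.
\end{proposition}

\begin{proof}
We use the finite tree property of James \cite{James72}; see also \cite{Pisier16}. It provides a $c>0$ such that, for every $n$, there are $x_0\in X$ and functions $d_j:\{-1,1\}^{j-1}\to X$ with
\begin{equation}\label{eq:tree}
  |d_j|\geq c,\qquad \Big|x_0+\sum_{j=1}^k s_jd_j(s_1,\dots,s_{j-1})\Big|\leq1
\end{equation}
for all $0\leq k\leq n$ and all signs $s_j$. We drop $\delta$ from the notation.

\subsubsection*{A scalar function}
Let $\lambda>0$. By \eqref{eq:Leb}, there is a $\rho$ with $\rho^2\notin\Z$ and $\|K_\rho\|_1>2\lambda+1$. The function $u:=\frac12(\sign K_\rho-\int\sign K_\rho)$ satisfies $|u|\leq1$, $\int u=0$ and $\int uK_\rho>\lambda$. Lyapunov's convexity theorem gives a $\phi:\T^d\to\{-1,1\}$ with the same two integrals. Thus $\phi$ has mean zero, and the open set $G:=\{|B_\rho\phi|>\lambda\}$ contains the origin. In particular $|G|>0$.

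\subsubsection*{Separation of scales}
Let $v$ be a bounded function with values in a finite-dimensional subspace $E$ of $X$, and put $N:=\lfloor R/\rho\rfloor$. As $R\to\infty$, we claim that
\begin{align}
  &B_Rv\to v&&\text{in }L^2,\label{eq:a}\\
  &B_R\big(v\,\phi(N\cdot)\big)-v\,(B_\rho\phi)(N\cdot)\to0&&\text{in }L^2,\label{eq:b}\\
  &\textstyle\int v\,w(N\cdot)\to\int v\int w&&\text{for every }w\in L^\infty(\T^d).\label{eq:c}
\end{align}
The operators $B_R$ are uniformly bounded on $L^2(\T^d;E)$, and $\|v\,w(N\cdot)\|_2\leq\|v\|_4\|w\|_4$. So it suffices to check the claims when $v$, $\phi$ and $w$ are replaced by characters. Then \eqref{eq:a} and \eqref{eq:c} are clear. For \eqref{eq:b} we need $m^\delta((k+Nl)/R)\to m^\delta(l/\rho)$ for $k,l\in\Z^d$, which holds because $|l|\neq\rho$. Since $\phi$ has mean zero, \eqref{eq:c} also shows that $B_{R'}(v\,\phi(N\cdot))\to0$ uniformly, for each fixed $R'$.

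\subsubsection*{The construction}
Fix $n$, a tree as in \eqref{eq:tree}, and $\tau>0$. We choose $R_1<\dots<R_n$ in $\mathscr R$ recursively, and set $N_j:=\lfloor R_j/\rho\rfloor$, $f_0:=x_0$ and
\begin{equation*}
  v_j(x):=d_j\big(\phi(N_1x),\dots,\phi(N_{j-1}x)\big),\qquad f_j:=f_{j-1}+v_j\,\phi(N_j\cdot).
\end{equation*}
Then $|f_j|\leq1$ and $|v_j|\geq c$. The functions $f_{j-1}$ and $v_j$ do not depend on $R_j$. By \eqref{eq:a}--\eqref{eq:c}, we can therefore take $R_j$ so large that
\begin{gather*}
  \|B_{R_j}f_j-f_{j-1}-v_j(B_\rho\phi)(N_j\cdot)\|_2\leq\tau,\qquad
  \|B_{R_i}(f_j-f_{j-1})\|_2\leq\tau/n\quad(i<j),\\
  |\{x:N_ix\notin G\text{ for all }i\leq j\}|\leq(1-\tfrac12|G|)^j.
\end{gather*}
It follows that $B_{R_j}f_n$ is within $2\tau$ of $f_{j-1}+v_j(B_\rho\phi)(N_j\cdot)$ in $L^2$, for every $j$. The latter function has norm at least $c\lambda-1$ wherever $N_jx\in G$. Hence $\max_j|B_{R_j}f_n|\geq c\lambda-2$ outside a set of measure at most
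\begin{equation*}
  (1-\tfrac12|G|)^n+4n\tau^2.
\end{equation*}
Choose $\lambda$ large, then $n$ large, then $\tau$ small, and apply Lemma~\ref{lem:Baire} with $g=\eps f_n$.
\end{proof}

The positive results will be proved on $\R^d$. They pass to the torus by the usual transference, which we record in the form that we need.

\begin{lemma}\label{lem:transfer}
Let $a_1,\dots,a_J\in C_c^\infty(\R^d)$ and $p\in[1,\infty)$. If $\|\max_i|a_i(D)f|\|_p\leq C\|f\|_p$ holds on $\R^d$, then it holds on $\T^d$ with the same constant.
\end{lemma}

\begin{proof}
Let $f$ be a trigonometric polynomial, viewed as a periodic function, and let $f_L:=f1_{[-L,L]^d}$. The kernels are integrable, so $a_i(D)f_L-a_i(D)f\to0$ uniformly on $[-L+\sqrt L,L-\sqrt L]^d$ as $L\to\infty$. Apply the inequality to $f_L$, divide by $(2L)^{d/p}$, and let $L\to\infty$.
\end{proof}

\section{Basic notions of Banach space geometry}\label{sec:basic}

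\begin{definition}
Let $q\in[2,\infty)$ and $1/q+1/q'=1$. The space $X$ has \emph{Fourier type} $q'$ if the Fourier transform is bounded from $L^{q'}(\R;X)$ to $L^q(\R;X)$. It has \emph{martingale cotype} $q$ if $\sum_j\|f_j-f_{j-1}\|_q^q\lesssim\sup_j\|f_j\|_q^q$ for all $X$-valued martingales.
\end{definition}

Both properties persist when $q$ increases. By Minkowski's inequality, Fourier type gives the same bound on $\R^d$. We use the following results; see \cite{HNVW,Pisier16} for textbook accounts.
\begin{itemize}
\item A space of non-trivial type has Fourier type $q'$ for some $q<\infty$ (Bourgain \cite{Bourgain82,Bourgain88}).
\item A superreflexive space has non-trivial type, and it has martingale cotype $q$ for some $q<\infty$ (Pisier \cite{Pisier75}).
\item If $H$ is a Hilbert space and $\theta\in(0,1)$, then $[Y,H]_\theta$ has Fourier type $q'$ and martingale cotype $q$ for $q=2/\theta$. This follows by interpolating the $L^2$ estimates in $H$ with the trivial estimates in $Y$.
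\item If $X$ has martingale cotype $q$ and $P_t$ is the Poisson semigroup on $\R^d$, then $\int_0^\infty\|t\partial_tP_tf\|_q^q\ud t/t\lesssim\|f\|_q^q$ (Mart\'inez, Torrea and Xu \cite{MTX}).
\end{itemize}
Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$ and $t\in[2^{-j},2^{1-j}]$. Then $\psi(2^{-j}D)$ is the composition of $t\partial_tP_t$ with a convolution whose kernel has uniformly bounded $L^1$ norm. So the last item implies that
\begin{equation}\label{eq:LP}
  \sum_{j\in\Z}\|\psi(2^{-j}D)f\|_q^q\lesssim\|f\|_q^q.
\end{equation}

\section{Thin annuli}\label{sec:annuli}

In this section $X$ has Fourier type $q'$. The first lemma is our substitute for the orthogonality of functions with separated spectra.

\begin{lemma}\label{lem:HY}
Let $\chi\in C_c^\infty(\R^d)$, $\psi\in C_c^\infty(\R)$, $h>0$, and let $\nu$ be a unit vector. With constants independent of $h$ and $\nu$,
\begin{equation}\label{eq:analysis}
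  \int_{\R^d}\|\chi(hD-u)f\|_q^q\ud u\lesssim\|f\|_q^q,\qquad
  \int_{\R}\|\psi(h\,\nu\cdot D-s)f\|_q^q\ud s\lesssim\|f\|_q^q.
\end{equation}
Moreover, for any $U\subset\R^d$ of finite measure,
\begin{equation}\label{eq:synthesis}
  \Big\|\int_U\chi(hD-u)f_u\ud u\Big\|_q^q\lesssim|U|^{q-2}\int_U\|f_u\|_q^q\ud u.
\end{equation}
\end{lemma}

\begin{proof}
By dilation we may take $h=1$. We have
\begin{equation*}
  \chi(D-u)f(x)=\int e(u\cdot y)\check\chi(y)f(x-y)\ud y,
\end{equation*}
which is a Fourier transform as a function of $u$. Hence
\begin{equation*}
  \int|\chi(D-u)f(x)|^q\ud u\lesssim\big(|\check\chi|^{q'}*|f|^{q'}(x)\big)^{q/q'}.
\end{equation*}
Integrating in $x$ and using Young's inequality gives the first bound in \eqref{eq:analysis}. The second is the one-dimensional case of the first, applied on each line parallel to $\nu$.

For \eqref{eq:synthesis}, let $F(z,y):=\int_Ue(u\cdot y)f_u(z)\ud u$. The function on the left is $\int\check\chi(y)F(x-y,y)\ud y$. By H\"older's inequality in $y$ and then Fourier type, the left side is at most
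\begin{equation*}
  \|\check\chi\|_{q'}^q\iint|F(z,y)|^q\ud y\ud z\lesssim\int\Big(\int_U|f_u(z)|^{q'}\ud u\Big)^{q/q'}\ud z.
\end{equation*}
We finish with H\"older's inequality in $u$, noting that $q/q'-1=q-2$.
\end{proof}

Let $N\geq16$, and let $\alpha$ be a smooth function supported in $[\frac14,4]$. We write $A_R$ for the Fourier multiplier operator with symbol
\begin{equation*}
  \alpha\big(N^2(1-|\xi|/R)\big).
\end{equation*}
The constants below depend on finitely many derivatives of $\alpha$, but not on $N$.

\begin{proposition}\label{prop:annuli}
We have
\begin{equation*}
  \|A_1f\|_q^q+N^2\int_1^2\|A_Rf\|_q^q\ud R\lesssim N^{(d-1)(q-2)}\|f\|_q^q.
\end{equation*}
\end{proposition}

\begin{proof}
Take $\chi\geq0$ smooth and supported in the unit ball, with $\int\chi^3=1$. Write $\chi_u:=\chi(ND-u)$, so that $\int\chi_u^3\ud u$ is the identity. For $R\in[1,2]$, the symbol of $A_R$ is supported where $R-8N^{-2}\leq|\xi|\leq R$. Thus $A_R\chi_u=0$ unless $u$ lies in
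\begin{equation*}
  U_R:=\{u:\big||u|-NR\big|\leq2\},\qquad |U_R|\lesssim N^{d-1}.
\end{equation*}
By \eqref{eq:synthesis},
\begin{equation}\label{eq:caps}
  \|A_Rf\|_q^q\lesssim N^{(d-1)(q-2)}\int_{U_R}\|A_R\chi_u^2f\|_q^q\ud u.
\end{equation}

Fix $u\in U_R$, put $\nu_u:=u/|u|$, and use the coordinates $\xi=(R+N^{-2}s)\nu_u+N^{-1}\eta$ with $\eta\perp\nu_u$. On the support of the symbol of $\chi_u$ we have $|\eta|\leq1$, $\xi\cdot\nu_u\geq\frac12$ and
\begin{equation*}
  N^2(|\xi|-R)=s+\frac{|\eta|^2}{|\xi|+\xi\cdot\nu_u}.
\end{equation*}
So the symbol of $A_R\chi_u$ is supported in $\{|s|\leq9,\ |\eta|\leq1\}$, and its derivatives in $(s,\eta)$ are bounded uniformly in $N$, $R$ and $u$. Its kernel therefore has uniformly bounded $L^1$ norm. If $\psi\in C_c^\infty(\R)$ equals one on $[-9,9]$, it follows that
\begin{equation*}
  \|A_R\chi_u^2f\|_q\lesssim\|\psi(N^2\nu_u\cdot D-N^2R)\chi_uf\|_q\lesssim\|\chi_uf\|_q.
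\end{equation*}
The last bound, together with \eqref{eq:caps} and \eqref{eq:analysis}, gives the estimate for $A_1$. For the integral in $R$ we use the middle bound and both parts of \eqref{eq:analysis}:
\begin{equation*}
\begin{split}
  N^2\int_1^2\int_{U_R}\|A_R\chi_u^2f\|_q^q\ud u\ud R
  &\lesssim\int_{\R^d}\int_\R\|\psi(N^2\nu_u\cdot D-s)\chi_uf\|_q^q\ud s\ud u\\
  &\lesssim\int_{\R^d}\|\chi_uf\|_q^q\ud u\lesssim\|f\|_q^q.\qedhere
\end{split}
\end{equation*}
\end{proof}

\section{Almost everywhere summability for large $p$}

Martingale cotype enters only in the next result. Let $A_*f:=\sup_{R>0}|A_Rf|$.

\begin{proposition}\label{prop:max}
If $X$ has Fourier type $q'$ and martingale cotype $q$, then
\begin{equation*}
  \|A_*f\|_{L^q(\R^d)}\lesssim N^{2\delta(q)}\|f\|_{L^q(\R^d;X)}.
\end{equation*}
\end{proposition}

\begin{proof}
Note that $2q\delta(q)=(d-1)(q-2)$. The fundamental theorem of calculus on intervals of length $N^{-2}$ gives
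\begin{equation*}
  \sup_{1\leq R\leq2}|A_Rf|^q\lesssim N^2\int_1^2\big(|A_Rf|^q+|N^{-2}R\,\partial_RA_Rf|^q\big)\ud R.
\end{equation*}
The operator $N^{-2}R\,\partial_RA_R$ has the same form as $A_R$, with $\alpha'(s)(1-N^{-2}s)$ in place of $\alpha(s)$. So Proposition~\ref{prop:annuli} gives the asserted bound for the supremum over $R\in[1,2]$. By dilation, it holds for the supremum over each $[2^j,2^{j+1}]$.

Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal one for $\frac12\leq|\xi|\leq2$. For $R\in[2^j,2^{j+1}]$ we have $A_R=A_R\psi(2^{-j}D)$. Hence
\begin{equation*}
  \|A_*f\|_q^q\lesssim N^{2q\delta(q)}\sum_{j}\|\psi(2^{-j}D)f\|_q^q,
\end{equation*}
and \eqref{eq:LP} completes the proof.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:order}]
A smooth partition of unity in $1-|\xi|$ gives
\begin{equation}\label{eq:decomp}
  m^\delta(\xi)=m_0(\xi)+\sum_{k\geq4}4^{-k\delta}\alpha_k\big(4^k(1-|\xi|)\big).
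\end{equation}
Here $m_0\in C_c^\infty(\R^d)$, and the $\alpha_k$ are supported in $[\frac14,4]$ with derivatives bounded uniformly in $k$. The maximal operator of $m_0$ is dominated by the Hardy--Littlewood maximal function $M|f|$. By Proposition~\ref{prop:max} with $N=2^k$, the maximal operator of the $k$th term has norm $O(4^{k(\delta(q)-\delta)})$ on $L^q$. Lemma~\ref{lem:transfer} and monotone convergence carry these bounds to $\T^d$, and they are summable for $\delta>\delta(q)$.
\end{proof}

\section{Summability for general $p>1$}

The kernel of $A_1$ satisfies the standard estimate \cite[Chapter IX]{Stein93}
\begin{equation*}
  |k(y)|\lesssim N^{-2}(1+|y|)^{-(d-1)/2}(1+N^{-2}|y|)^{-d-1}.
\end{equation*}
The right side is radially decreasing, with integral $O(N^{d-1})$. So in any Banach space
\begin{equation}\label{eq:trivial}
  A_*f\lesssim N^{2\delta_d}M|f|,\qquad \|A_Rf\|_r\lesssim N^{2\delta_d}\|f\|_r\quad(1\leq r\leq\infty).
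\end{equation}
In view of \eqref{eq:decomp}, these bounds just fail to be summable at the critical index. Any power gain at one exponent is therefore enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be superreflexive. By Section~\ref{sec:basic}, it has Fourier type $q'$ and martingale cotype $q$ for some $q<\infty$, and $\delta(q)<\delta_d$. Choose $r\in(1,\infty)$ so that $p=q$ or $p$ lies strictly between $q$ and $r$. Interpolate Proposition~\ref{prop:max} with the $L^r$ bound for $A_*$ that follows from \eqref{eq:trivial}. This gives
\begin{equation*}
  \|A_*f\|_p\lesssim N^{2(\delta_d-\eps)}\|f\|_p
\end{equation*}
for some $\eps\in(0,\delta_d)$. By \eqref{eq:decomp} and Lemma~\ref{lem:transfer}, $B_*^\delta$ is bounded on $L^p(\T^d;X)$ for $\delta>\delta_d-\eps$. The means of a trigonometric polynomial converge uniformly, so (2) follows by density. Clearly (2) implies (3). Proposition~\ref{prop:nec} gives the implication from (3) to (1), and the last assertion.
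\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
If $X$ has non-trivial type, it has Fourier type $q'$ for some $q<\infty$. Proposition~\ref{prop:annuli} and dilation give $\|A_Rf\|_q\lesssim N^{2\delta(q)}\|f\|_q$ for all $R>0$. Interpolating with the second bound in \eqref{eq:trivial}, and arguing as above, we find that the operators $B_R^\delta$ are uniformly bounded on $L^p(\T^d;X)$ for $\delta>\delta_d-\eps$. This proves (2) and the last assertion. Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:type}.
\end{proof}

\section{The order of summation in interpolation spaces}\label{sec:interp}

We now prove the second part of Theorem~\ref{thm:order}. The idea is to interpolate $L^s$ with a Hilbert space whose norm is adapted to a thin annulus. General operator bounds on spaces of the form $[Y,H]_\theta$ are studied in \cite{Pisier10}.

Let $\theta:=2/q$. Our assumption is $0\leq\delta<(1-\theta)\delta_d$, so $\theta\in(0,1)$. Choose $s\in(2,\infty)$ so large that
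\begin{equation}\label{eq:kappa}
  \kappa:=(1-\theta)(\delta_d-d/s)-\delta>0.
\end{equation}

\subsubsection*{A focusing wave}
Fix a smooth $\chi\geq0$, not identically zero and supported in $(1,2)$. For a large integer $r$, let
\begin{equation*}
  g(y):=\chi(|y|/r)\,e(|y|),\qquad y\in\R^d.
\end{equation*}
Differentiation shows that $g+(2\pi)^{-2}\Delta g=O(1/r)$. Inserting \eqref{eq:kernel} into $\int K^\delta g$, we obtain one non-oscillatory term of size $r^{\delta_d-\delta}$. The oscillatory term and the error term are smaller by a factor $O(1/r)$. Hence $|B^\delta g(0)|\gtrsim r^{\delta_d-\delta}$. By \eqref{eq:Riemann}, for all sufficiently large $R$,
\begin{equation}\label{eq:focus}
  |B_R^\delta g_R(0)|\gtrsim r^{\delta_d-\delta}.
\end{equation}

\subsubsection*{The spaces}
Let $w(\xi):=1+r^2(1-|\xi|^2)^2$. Let $Y_r$ and $H_r$ be the spaces of functions on $\T^d$ with the norms
\begin{equation*}
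  \|h\|_{Y_r}:=(R/r)^{d/s}\|h\|_{L^s(\T^d)},\qquad
  \|h\|_{H_r}^2:=(R/r)^d\sum_{n\in\Z^d}w(n/R)|\hat h(n)|^2.
\end{equation*}
Put $X_r:=[Y_r,H_r]_\theta$. The support of $g_R$ has measure $O((r/R)^d)$. Since $1-|\xi|^2$ is the symbol of $1+(2\pi)^{-2}\Delta$, the function $g_R$ has norm $O(1)$ in $Y_r$ and in $H_r$, and hence in $X_r$.

Fix a real $\beta\in C_c^\infty(\R^d)$ equal to one on the unit ball, and consider the functional $\ell(h):=\sum_n\beta(n/R)\hat h(n)$. Its kernel has $L^{s'}$ norm $O(R^{d/s})$, so its norm on $Y_r$ is $O(r^{d/s})$. The square of its norm on $H_r$ is
\begin{equation*}
  (r/R)^d\sum_n\frac{\beta(n/R)^2}{w(n/R)}\ \xrightarrow[R\to\infty]{}\ r^d\int\frac{\beta^2}{w}\lesssim r^{d-1}.
\end{equation*}
We fix a large $R=R(r)$, increasing to infinity with $r$, for which this bound and \eqref{eq:focus} hold. Then the norm of $\ell$ on $X_r$ is $O(r^{(1-\theta)d/s+\theta\delta_d})$. As $\ell(B_R^\delta g_R)=B_R^\delta g_R(0)$, we conclude from \eqref{eq:kappa} that
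\begin{equation*}
  \|B_R^\delta g_R\|_{X_r}\gtrsim r^{\kappa}.
\end{equation*}

\subsubsection*{Conclusion}
Translations are isometries of $Y_r$ and $H_r$, and hence of $X_r$. So $F_r(x):=g_R(x+\cdot)$ is a continuous $X_r$-valued function with $|F_r(x)|\lesssim1$ and $|B_R^\delta F_r(x)|\gtrsim r^\kappa$ for every $x$. Let
\begin{equation*}
  X:=\Big(\bigoplus_rX_r\Big)_{\ell^2}=\Big[\Big(\bigoplus_rY_r\Big)_{\ell^2},\Big(\bigoplus_rH_r\Big)_{\ell^2}\Big]_\theta.
\end{equation*}
The first endpoint is isometric to the UMD space $\ell^2(L^s)$, and the second is a Hilbert space. Thus $X$ is an intermediate UMD space with Fourier type $q'$ and martingale cotype $q$. Lemma~\ref{lem:Baire}, applied to the functions $r^{-\kappa/2}F_r$, completes the proof of Theorem~\ref{thm:order}.\qed

\section{Tubes}

We work in the plane, with coordinates $(x,t)$. Let $I_0:=[0,\frac12]$ and $I_1:=[2,\frac52]$, and let $Z_i:=\R\times I_i$. For $n\geq4$ and $a\in\{0,1\}^n$, define
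\begin{equation*}
  \ell_a(t):=\sum_{j=1}^na_j2^{-j}\Big(t-\frac jn\Big),\qquad T_a:=\{(x,t):0\leq x-\ell_a(t)<2^{-n}\}.
\end{equation*}
This is a version of Keich's Besicovitch set \cite{Keich}. We include the short proofs of its properties.

\begin{lemma}\label{lem:Keich}
For $t\in[0,\frac52]$, the sections of the $T_a$ at height $t$ lie in $(-1,3)$. For $t\in I_1$ they are pairwise disjoint. For $t\in I_0$ their union has measure at most $3/n$. Moreover, $\int_{Z_0}(\sum_a1_{T_a})^2\leq3n$.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $t\in I_1$, and suppose that $a$ and $a'$ first differ at $j$, with $a_j=1$. Since $t-i/n$ is at least one and decreases in $i$,
\begin{equation*}
  \ell_a(t)-\ell_{a'}(t)\geq\Big(t-\frac jn\Big)\Big(2^{-j}-\sum_{j<i\leq n}2^{-i}\Big)\geq2^{-n}.
\end{equation*}

Let $t\in I_0$ and $k:=\lfloor nt\rfloor\leq n/2$. The terms of $\ell_a(t)$ with $j>k$ add up to a number in $[-2^{1-k}/n,0]$. So the union of the sections is covered by $2^k$ intervals of length $2^{1-k}/n+2^{-n}$, and has measure at most $2/n+2^{-n/2}\leq3/n$.

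Finally, the slopes of the $\ell_a$ are distinct multiples of $2^{-n}$ in $[0,1)$. Two tubes whose slopes differ by $k2^{-n}$ meet in a set of area $2^{-n}/k$. The integral is therefore at most $\frac12+2\sum_{1\leq k<2^n}1/k\leq3n$.
\end{proof}

We now place a reversed copy of this family inside each of its own tubes. With $w:=2^{-n}/4$ and $a,b\in\{0,1\}^n$, let
\begin{equation*}
  T_{a,b}:=\Big\{(x,t):\Big(\frac{x-\ell_a(t)}{w}-1,\ \frac52-t\Big)\in T_b\Big\}.
\end{equation*}
These are straight strips of horizontal width $4^{-n}/4$. We call $a$ the \emph{parent} of $T_{a,b}$. Let $\mathscr T$ be the family of all $4^n$ strips, counted by their indices, and let $\mu:=\sum_{T\in\mathscr T}1_T$.

\begin{lemma}\label{lem:double}
The tubes of $\mathscr T$ through a point of $Z_0$ have distinct parents. The tubes through a point of $Z_1$ have the same parent. For $i=0,1$,
\begin{equation*}
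  \int_{Z_i}\mu=\frac18,\qquad|\{\mu>0\}\cap Z_i|\leq\frac2n,\qquad\int_{Z_i}\mu^2\leq3n.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Keich}, $T_{a,b}\subset T_a$ on both $Z_0$ and $Z_1$. The map $t\mapsto\frac52-t$ exchanges $I_0$ and $I_1$. So on $Z_0$, the tubes with a given parent are disjoint, and $\mu\leq\sum_a1_{T_a}$. On $Z_1$ the parents are disjoint, and each contains an affine image, with Jacobian $w$, of the family $\{T_b\cap Z_0\}$. As $2^nw=\frac14$, the bounds follow from Lemma~\ref{lem:Keich}. The first identity holds because the widths add up to $\frac14$.
\end{proof}

\section{The spherical partial sums}

Let $\gamma_i$ be independent standard complex Gaussian variables. For a finite-dimensional space $E$, let $\Lambda(E)$ be the least $\Lambda\geq1$ such that
\begin{equation}\label{eq:sigma}
  \sigma:=\Big(\Exp\Big|\sum_i\gamma_i\sqrt{p_i}\,x_i\Big|^2\Big)^{1/2}\in[\Lambda^{-1},\Lambda]
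\end{equation}
for all finite families of unit vectors $x_i\in E$ and of numbers $p_i>0$ with sum one. This is the larger of the Gaussian type $2$ and cotype $2$ constants of $E$.

We use Kwapie\'n's theorem \cite{Kwapien}; see also \cite[Chapter 7]{HNVW}. It says that $X$ is isomorphic to a Hilbert space if $\Lambda(E)$ is bounded over its finite-dimensional subspaces, and that $E$ is $O(\Lambda(E)^2)$-isomorphic to a Hilbert space. In particular,
\begin{equation}\label{eq:Kwapien}
  \|B_R^0h\|_{L^2(\T^d;E)}\lesssim\Lambda(E)^2\|h\|_{L^2(\T^d;E)}.
\end{equation}
We also use two standard facts on Gaussian sums \cite[Chapter 6]{HNVW}. The first is the contraction principle. The second is the equivalence of moments, which implies that a Gaussian sum exceeds half of its $L^2$ norm with probability bounded below. In this section, $c$ and $C$ denote positive constants depending only on $d$.

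\begin{proposition}\label{prop:block}
Let $E$ be finite-dimensional and $\Lambda:=\Lambda(E)$. There are a bounded, compactly supported $g:\R^d\to E$ and a number $V>0$ such that
\begin{equation*}
  \int(|g|+|g|^8)\leq CV,\qquad|\{|B^0g|>c\Lambda\}|\geq cV.
\end{equation*}
\end{proposition}

\begin{proof}
We multiply all the sets of the previous section by $[0,1]^{d-2}$. Choose $x_i$ and $p_i$ in \eqref{eq:sigma} with $\sigma\geq\Lambda/2$ or $\sigma\leq2/\Lambda$, and let $n$ be large depending on the $p_i$. We define a source $Z$, a target $Z'$ and a normalization $\kappa$ by
\begin{equation*}
  (Z,Z',\kappa):=\begin{cases}(Z_1,Z_0,n^{-1/2})&\text{in the first case, }\sigma\geq\Lambda/2,\\
  (Z_0,Z_1,\sigma^{-1}n^{-1/2})&\text{in the second case, }\sigma\leq2/\Lambda.\end{cases}
\end{equation*}

\subsubsection*{The scalar weights}
Let $A:=\{z\in Z:\mu(z)\leq48n\}$. Lemma~\ref{lem:double} gives $\int_A\mu\geq\frac1{16}$. Let $\nu_T$ be the direction vector of $T\in\mathscr T$ with $t$-component one, and let $P_T$ be the Fourier projection onto $\{\xi\cdot\nu_T<0\}$. For $z\in Z'$,
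\begin{equation*}
  w_T(z):=|P_T1_{T\cap A}(z)|=\frac1{2\pi}\int1_{T\cap A}(z-s\nu_T)\frac{\ud s}{|s|}.
\end{equation*}
Indeed, the values of $s$ that contribute have one sign and satisfy $\frac32\leq|s|\leq\frac52$. It follows that $w_T\leq1_T$ and $\int_{Z'}w_T\geq c|T\cap A|$.

Put $W:=\sum_Tw_T^2\leq\mu$. By the Cauchy--Schwarz inequality and $\int_{Z'}\mu=\frac18$, we have $\int_{Z'}W\geq c_1$ for an absolute $c_1>0$. Let
\begin{equation*}
  G:=\{z\in Z':W(z)\geq c_1n/8,\ \mu(z)\leq12n/c_1\}.
\end{equation*}
By Lemma~\ref{lem:double}, each of the two conditions removes at most $c_1/4$ from $\int_{Z'}W$. Hence $c/n\leq|G|\leq2/n$.

\subsubsection*{A random function}
Give each parent a random label, equal to $i$ with probability $p_i$, independently of the others. Let $i(T)$ be the label of the parent of $T$. With $\xi_T:=\nu_T/|\nu_T|$, a large $\rho$, and Gaussian variables $\gamma_T$ independent of the labels, define
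\begin{align*}
  g(z)&:=\kappa\sum_T\gamma_Tx_{i(T)}e(\rho\,\xi_T\cdot z)1_{T\cap A}(z),\\
  h(z)&:=\kappa\sum_T\gamma_Tx_{i(T)}e(\rho\,\xi_T\cdot z)P_T1_{T\cap A}(z).
\end{align*}
The distributions of $g(z)$ and $h(z)$ do not depend on $\rho$. We claim that
\begin{equation}\label{eq:claims}
  \Exp|g(z)|^8\leq C\quad(z\in A),\qquad\Prob(|h(z)|>c\Lambda)\geq c\quad(z\in G).
\end{equation}

On $Z_1$, all tubes through $z$ carry the same vector. So in the first case, $g(z)$ is a unit vector times a scalar Gaussian of variance $\kappa^2\mu(z)\leq48$. In the second case, $h(z)$ is a unit vector times a scalar Gaussian of variance $\kappa^2W(z)\geq c\Lambda^2$.

On $Z_0$, the tubes through $z$ have independent labels. If $\mu(z)\leq Cn$ and $0\leq b_T\leq1$, Chebyshev's inequality gives
\begin{equation}\label{eq:LLN}
  \Big|\sum_{T\ni z,\ i(T)=i}b_T-p_i\sum_{T\ni z}b_T\Big|\leq n^{3/4}\quad\text{for all }i,
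\end{equation}
except with a probability that tends to zero as $n\to\infty$, uniformly in $z$ and $b_T$.

In the first case, take $b_T=w_T(z)^2$. On the event \eqref{eq:LLN}, conditionally on the labels, the coefficient of $x_i$ in $h(z)$ has variance at least $cp_i$. By the contraction principle, $h(z)$ then has $L^2$ norm at least $c\sigma\geq c\Lambda/2$.

In the second case, take $b_T=1$. On the event \eqref{eq:LLN}, the coefficient of $x_i$ in $g(z)$ has conditional variance at most $49p_i/\sigma^2$, so the conditional eighth moment of $|g(z)|$ is at most $C$. Off this event, that moment is at most $C(\min_ip_i)^{-4}$, which is negligible when $n$ is large. This proves \eqref{eq:claims}.

\subsubsection*{From half-spaces to the ball}
Here we follow Meyer's lemma in \cite{Fef71}. As $\rho\to\infty$, the balls $\{|\xi+\rho\xi_T|<\rho\}$ increase to the half-space $\{\xi\cdot\nu_T<0\}$. By Plancherel's theorem for each of the finitely many tubes,
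\begin{equation*}
  \Exp\|m^0(D/\rho)g-h\|_2^2\to0.
\end{equation*}
So for large $\rho$, the set $\{z\in G:|m^0(D/\rho)g(z)|>c\Lambda\}$ has expected measure at least $c/n$. Its measure never exceeds $2/n$, so it is at least $c/n$ with probability at least $c$. Also $\Exp\int(|g|+|g|^8)\leq C/n$, by \eqref{eq:claims} and Lemma~\ref{lem:double}. Markov's inequality now gives a realization for which both bounds hold. The function $g(\cdot/\rho)$ satisfies the proposition with $V=\rho^d/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $X$ be a Hilbert space. Then (2) follows from orthogonality. Let $W_R$ be the Gauss--Weierstrass mean with multiplier $e^{-|n|^2/R^2}$. Plancherel's theorem gives $\sum_j\|B_{2^j}^0f-W_{2^j}f\|_2^2\lesssim\|f\|_2^2$, and $W_Rf\to f$ almost everywhere. This proves (3). Each of (2) and (3) implies (4).

Suppose that $X$ is not isomorphic to a Hilbert space, and let $\mathscr R$ be any sequence of radii tending to infinity. We verify the one-point hypothesis of Lemma~\ref{lem:Baire}, which shows that (4) fails. Take $E\subset X$ with $\Lambda:=\Lambda(E)$ large, and take $g$ and $V$ from Proposition~\ref{prop:block}. By \eqref{eq:Riemann}, for all large $R\in\mathscr R$ the set
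\begin{equation*}
  G_R:=\{x\in\T^d:|B_R^0g_R(x)|>c\Lambda\}
\end{equation*}
has measure at least $cVR^{-d}$.

Let $L:=\log\Lambda$ and $J:=\lceil LR^d/V\rceil$. Let $y_j\in\T^d$ and $\zeta_j\in\{|\zeta|=1\}$ be independent and uniformly distributed, and put
\begin{equation*}
  F(x):=\sum_{j=1}^J\zeta_jg_R(x-y_j).
\end{equation*}
For $1\leq k\leq8$ we have $J\,\Exp|g_R(x-y_1)|^k\leq CL$. Expanding the eighth power of $\sum_j|g_R(x-y_j)|$ and using independence, we obtain $\Exp|F(x)|^8\leq CL^8$.

With probability at least $1-e^{-cL}$, some $x-y_j$ lies in $G_R$. For any vectors $u$ and $v\neq0$, two values of $\zeta$ with $|\zeta v+u|\leq\tau$ differ by at most $2\tau/|v|$. So the probability of this inequality is at most $\tau/|v|$. Conditioning on all variables except that $\zeta_j$, we get
\begin{equation*}
  \Prob\big(|B_R^0F(x)|\leq2\Lambda^{5/6}\big)\leq e^{-cL}+C\Lambda^{-1/6}.
\end{equation*}

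It remains to make $F$ bounded. Let $F^\flat:=F1_{\{|F|\leq\Lambda^{2/3}\}}$, so that $|F-F^\flat|^2\leq\Lambda^{-4}|F|^8$. By \eqref{eq:Kwapien},
\begin{equation*}
  \Exp\|B_R^0(F-F^\flat)\|_2^2\leq C\Lambda^4\cdot\Lambda^{-4}L^8=CL^8.
\end{equation*}
Hence, for some realization,
\begin{equation*}
  |\{|B_R^0F^\flat|\leq\Lambda^{5/6}\}|\leq e^{-cL}+C\Lambda^{-1/6}+CL^8\Lambda^{-5/3}.
\end{equation*}
The function $\Lambda^{-3/4}F^\flat$ is bounded by $\Lambda^{-1/12}$, and its partial sum exceeds $\Lambda^{1/12}$ outside a set whose measure tends to zero as $\Lambda\to\infty$. This is the hypothesis of Lemma~\ref{lem:Baire}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain82} J. Bourgain. A Hausdorff--Young inequality for $B$-convex Banach spaces. \emph{Pacific J. Math.}, 101:255--262, 1982.

\bibitem{Bourgain83} J. Bourgain. Some remarks on Banach spaces in which martingale difference sequences are unconditional. \emph{Ark. Mat.}, 21:163--168, 1983.

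\bibitem{Bourgain88} J. Bourgain. Vector-valued Hausdorff--Young inequalities and applications. In \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1317, pages 239--249. Springer, 1988.

\bibitem{CXY} Z. Chen, Q. Xu, and Z. Yin. Harmonic analysis on quantum tori. \emph{Comm. Math. Phys.}, 322:755--805, 2013.

\bibitem{DP} F. Di Plinio. Carleson's theorem in every UMD space. Preprint, arXiv:2612.09966, 2026.

\bibitem{Fef71} C. Fefferman. The multiplier problem for the ball. \emph{Ann. of Math. (2)}, 94:330--336, 1971.

\bibitem{Fef73} C. Fefferman. A note on spherical summation multipliers. \emph{Israel J. Math.}, 15:44--52, 1973.

\bibitem{HL} T. P. Hyt\"onen and M. T. Lacey. Pointwise convergence of vector-valued Fourier series. \emph{Math. Ann.}, 357:1329--1361, 2013.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis. \emph{Analysis in Banach spaces}, Vols. I and II. Springer, 2016 and 2017.

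\bibitem{James72} R. C. James. Some self-dual properties of normed linear spaces. In \emph{Symposium on infinite-dimensional topology}, Ann. of Math. Studies 69, pages 159--175. Princeton Univ. Press, 1972.

\bibitem{James78} R. C. James. Nonreflexive spaces of type 2. \emph{Israel J. Math.}, 30:1--13, 1978.

\bibitem{Keich} U. Keich. On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$. \emph{Bull. London Math. Soc.}, 31:213--221, 1999.

\bibitem{Kwapien} S. Kwapie\'n. Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients. \emph{Studia Math.}, 44:583--595, 1972.

\bibitem{Lai} X. Lai. Sharp estimates of noncommutative Bochner--Riesz means on two-dimensional quantum tori. \emph{Comm. Math. Phys.}, 390:193--230, 2022.

\bibitem{MTX} T. Mart\'inez, J. L. Torrea, and Q. Xu. Vector-valued Littlewood--Paley--Stein theory for semigroups. \emph{Adv. Math.}, 203:430--475, 2006.

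\bibitem{Pisier75} G. Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J. Math.}, 20:326--350, 1975.

\bibitem{Pisier10} G. Pisier. Complex interpolation between Hilbert, Banach and operator spaces. \emph{Mem. Amer. Math. Soc.}, 208(978), 2010.

\bibitem{Pisier16} G. Pisier. \emph{Martingales in Banach spaces}. Cambridge Univ. Press, 2016.

\bibitem{RdF} J. L. Rubio de Francia. Martingale and integral transforms of Banach space valued functions. In \emph{Probability and Banach spaces}, Lecture Notes in Math. 1221, pages 195--222. Springer, 1986.

\bibitem{SS} V. Shakhmurov and R. Shahmurov. When do vector-valued Fourier series converge almost everywhere? Preprint, arXiv:2612.23591, 2026.

\bibitem{Stein58} E. M. Stein. Localization and summability of multiple Fourier series. \emph{Acta Math.}, 100:93--147, 1958.

\bibitem{Stein93} E. M. Stein. \emph{Harmonic analysis}. Princeton Univ. Press, 1993.

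\bibitem{SW} E. M. Stein and G. Weiss. \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
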